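\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}

\title[Simply Connected Complex and Symplectic Calabi-Yau Manifolds]{Simply Connected Complex and Symplectic Calabi-Yau Manifolds that are Non-K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many simply connected compact $6$-manifolds $M_n$ that carry both a complex structure with trivial canonical bundle and a symplectic structure with vanishing first Chern class. They are formal and have the hard Lefschetz property, yet no product $M_n\times Y$ is homotopy equivalent to a compact K\"ahler manifold. Qin and Wang obtained such manifolds with fundamental group $\Z\oplus\Z$, and asked whether these can have the real homotopy type of a K\"ahler manifold. A second family answers this affirmatively. One ingredient is that every simply connected compact spin $6$-manifold with torsion-free homology, $b_2\le 12$ and $b_3\ge154$ has a complex structure with trivial canonical bundle.
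\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold is both complex and symplectic, and it has been known since Thurston's example \cite{Th} that the converse fails. One may ask how many further properties of K\"ahler manifolds such an example can have. Call a complex manifold \emph{Calabi-Yau} if its canonical bundle is holomorphically trivial, and a symplectic manifold \emph{Calabi-Yau} if its integral first Chern class vanishes. Qin and Wang \cite[Theorem 1.1]{QW} constructed compact $6$-manifolds that are Calabi-Yau in both senses and pass the classical tests for K\"ahlerness: a K\"ahler fundamental group, even Betti numbers in odd degrees, the hard Lefschetz property, and formality. Their manifolds nevertheless fail to have K\"ahler homotopy type, even after multiplication by an arbitrary space. The fundamental group is $\Z\oplus\Z$, and the proof depends on it, since the obstruction is a monodromy eigenvalue.

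Less is known in the simply connected case, where $6$ is the lowest possible dimension. Bazzoni, Fern\'andez and Mu\~noz \cite{BFM} found a simply connected $6$-manifold that is complex and symplectic but non-K\"ahler. It violates the hard Lefschetz property for every symplectic form. Simply connected symplectic Calabi-Yau $6$-manifolds were constructed in \cite{STY,FP1,FP2,Ak}. Those of Fine and Panov are distinguished from K\"ahler Calabi-Yau manifolds by the vanishing of $b_3$, which also rules out a holomorphic volume form. Non-K\"ahler complex Calabi-Yau threefolds were constructed in \cite{Fr1,LT,FP1,HS}, among other works. We know of no earlier simply connected $6$-manifold shown to be Calabi-Yau in both senses and non-K\"ahler.

Our main theorem gives all the conclusions of Qin and Wang with trivial fundamental group.

\begin{theorem}\label{main}
For each integer $n\ge1$ there is a compact smooth $6$-manifold $M=M_n$, with torsion-free homology, $b_2=4$ and $b_3=178+12n^2$, that has the following properties.
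\begin{enumerate}
\item $M$ carries a complex structure and a symplectic form $\omega$.
\item The canonical bundle of the complex structure is holomorphically trivial.
\item $c_1(M,\omega)=0$ in $H^2(M;\Z)$.
\item $M$ is simply connected.
\item The Betti numbers of $M$ in odd degrees are even.
\item Cup product with $[\omega]^j$ maps $H^{3-j}(M;\R)$ isomorphically onto $H^{3+j}(M;\R)$ for every $j$.
\item $M$ is formal.
\item There is no nonempty topological space $Y$ for which $M\times Y$ is homotopy equivalent to a compact K\"ahler manifold.
\end{enumerate}
\end{theorem}

The $M_n$ have distinct homotopy types, as $b_3$ shows. Their products with simply connected projective Calabi-Yau manifolds give examples with the same properties in every even dimension at least $10$.

The paper \cite{QW} ends by asking whether a $6$-manifold satisfying all the conclusions of its main theorem can have the real homotopy type of a compact K\"ahler manifold. It can, even rationally. As usual, having the same rational or real homotopy type means having isomorphic minimal models over $\Q$ or $\R$.

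\begin{theorem}\label{realtype}
Let $A\in\mathrm{SL}(2,\Z)$ satisfy $A\equiv I\pmod 2$ and $\operatorname{tr}A>2$. There is a compact $6$-manifold $M'(A)$ with fundamental group $\Z\oplus\Z$ that has properties (1)--(3) and (5)--(8) of Theorem \ref{main}, and that has the rational homotopy type of the product of an elliptic curve with the blowup of $\CP^2$ at $17$ points. Matrices with different traces give different homotopy types.
\end{theorem}

The two theorems concern different manifolds. The $M_n$ do not have the real homotopy type of a K\"ahler manifold, and we do not know whether the two improvements can be combined.

The complex structure on $M_n$ comes from the following general existence result.

\begin{theorem}\label{complex}
Every simply connected compact spin $6$-manifold with torsion-free homology, $b_2\le12$ and $b_3\ge154$ admits a complex structure with holomorphically trivial canonical bundle.
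\end{theorem}

Thus, within this range of Betti numbers, there is no restriction on the cup product or the Pontryagin class. The proof uses Clemens--Friedman smoothings \cite{Fr1,Fr2} to fix the homology, as Lu and Tian \cite{LT} did for connected sums of $S^3\times S^3$. It then uses flops to adjust the remaining invariants of Wall \cite{Wa}. Flops were used to produce threefolds with unusual cubic forms by Oguiso \cite{Og}.

We sketch the symplectic construction. We join two copies of a blowup of $\CP^3$ by a neck with a circle action, whose reduced spaces are K3 surfaces. Along the neck, the reduced symplectic form turns inside a plane of hyperk\"ahler forms. The result contains two disjoint K3 surfaces with trivial normal bundles and independent homology classes. This is compatible with the hard Lefschetz property but not with the Hodge index theorem. The idea of turning the reduced form goes back to McDuff \cite{Mc}, and it was used with K3 surfaces by Cho \cite{Ch} and Tolman \cite{To}. Akhmedov \cite{Ak} built Calabi-Yau manifolds as symplectic sums along $4$-tori. Our proof of (8) adapts an argument of Deligne and Voisin \cite{Vo1,Vo2}.

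The paper is organized as follows. Section \ref{sec:K3} builds the pieces of $M_n$ from a K3 surface. Section \ref{sec:main} assembles them and proves Theorem \ref{main}. Theorems \ref{complex} and \ref{realtype} are proved in Sections \ref{sec:complex} and \ref{sec:real}.

\section{K3 Surfaces}\label{sec:K3}

Let $L$ be the K3 lattice. Choose a primitive sublattice $\Lambda=\Z e_1\oplus\Z e_2\subset L$ with
\[
e_1^2=e_2^2=4,\qquad e_1\cdot e_2=-2 .
\]
For instance, if $f_i,g_i$ are standard bases of two orthogonal hyperbolic planes in $L$, take $e_1=f_1+2g_1$ and $e_2=f_2+2g_2-2g_1$. Put $e_3=-e_1-e_2$, so that $e_j^2=4$ and $e_i\cdot e_j=-2$ for all $i\neq j$.

Choose $\nu\in\Lambda^\perp\otimes\R$ with $\nu^2>0$, so general that $\nu^\perp\cap L=\Lambda$. The positive $3$-plane $\Lambda_\R\oplus\R\nu$ is orthogonal to no nonzero element of $L$. By the surjectivity of the refined period map \cite[Chapter VIII]{BHPV} and Yau's theorem, there is a hyperk\"ahler K3 surface $S$, with $H^2(S;\Z)=L$, whose parallel self-dual forms represent this $3$-plane.

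For $x\in\Lambda_\R$, let $\omega_x$ be the parallel form in the class $x$. If $x\ne0$, then $\omega_x$ is a K\"ahler form for a complex structure $I_x$. For $y\perp x$, the form $\omega_y$ has type $(2,0)+(0,2)$ with respect to $I_x$. If $x=\pm e_j$, the Picard group of $(S,I_x)$ is therefore $\Z x$, and $x$ embeds $(S,I_x)$ as a quartic in $\CP^3$ \cite{SD}.

Fix $n\ge1$. For $j=1,2,3$, choose a smooth connected curve $C_j\subset(S,I_{e_j})$ in the class $ne_j$. Its Euler characteristic is $-4n^2$.

\begin{defn}
An \emph{end of type} $(x,c)$ in a symplectic $6$-manifold is a submanifold, identified with $S$, whose normal bundle has Euler class $c$ and on which the symplectic form is isotopic to $\omega_x$. A \emph{block} is a compact symplectic $6$-manifold together with one or two disjoint ends, such that $c_1$ is Poincar\'e dual to the sum of the ends.
\end{defn}

By Moser's theorem, two cohomologous closed forms taming the same complex structure on $S$ are isotopic. We use this to identify the types of ends.

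\begin{lemma}\label{cap}
For $x=\pm e_j$ there is a block with one end, of type $(x,0)$. The complement $U$ of an open tubular neighborhood of the end is simply connected, and $\chi(U)=-84$. For every field $k$, the space $H^2(U;k)$ has a basis consisting of one class, which restricts to $x$ on a parallel copy of the end.
\end{lemma}

\begin{proof}
Blow up $\CP^3$ along the smooth base curve of a pencil of quartics containing $(S,I_x)$. The result is a hypersurface $B\subset\CP^3\times\CP^1$ of bidegree $(4,1)$. The surface $S$ is a fiber of $B\to\CP^1$ and an anticanonical divisor. A K\"ahler form in the class $\mathcal O(1,1)$ makes $B$ the required block.

The manifold $B$ is simply connected, and a meridian of $S$ bounds a disc in an exceptional line. Hence $\pi_1(U)=1$. The Gysin sequence gives $H^2(U;k)=H^2(B;k)/k[S]$, which is spanned by the hyperplane class. The base curve has Euler characteristic $-64$, so $\chi(U)=4-64-24$.
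\end{proof}

The other blocks are obtained by twisting. Let $\pi:Z\to S$ be a smooth map from a $6$-manifold, invariant under an action of the circle $\R/\Z$ with generator $\xi$. Let $\eta$ be an invariant closed $2$-form with $\iota_\xi\eta=-d\mu$. Given $s\in\Lambda$, let $Q\to S$ be a circle bundle with generator $\xi_Q$ and with a connection form $\theta$ satisfying $d\theta=\omega_s$. Define $Z_s$ to be the quotient of $Q\times_SZ$ by the free circle action generated by $\xi_Q-\xi$. For $x\in\Lambda_\R$, the closed form
\begin{equation}\label{twist}
\pi^*\omega_x+\eta+d(\mu\theta)
\end{equation}
is invariant and is annihilated by $\xi_Q-\xi$. So it descends to $Z_s$.

The distribution $\ker\theta$ on $Q\times_SZ$ projects isomorphically to both $TZ$ and $TZ_s$. Under this identification, \eqref{twist} becomes
\begin{equation}\label{horizontal}
\pi^*\omega_x+\mu\,\pi^*\omega_s+\eta .
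\end{equation}
The manifold $Z_s$ inherits a circle action with the same orbit space, fixed set and weights as $Z$. If a section of $\pi$ is fixed with normal weight $\pm1$, then twisting adds $\mp s$ to its normal Euler class.

\begin{lemma}\label{cylinder}
Let $x\in\Lambda_\R$, $s\in\Lambda$ and $l>0$, and suppose that $x+ts\ne0$ for $0\le t\le l$. Then there is a block with ends of types $(x,-s)$ and $(x+ls,s)$.
\end{lemma}

\begin{proof}
Take $Z=S\times\CP^1$ with the standard rotation. Let $\eta$ be an invariant area form on $\CP^1$ whose moment map $\mu$ has image $[0,l]$. The form \eqref{horizontal} is nondegenerate, and it is compatible with the product of $I_{x+\mu s}$ and the complex structure of $\CP^1$. The ends are the two fixed sections. The summand $TS$ contributes nothing to $c_1$, since $I_{x+\mu s}$ is homotopic to $I_x$. The vertical tangent bundle contributes the sum of the ends.
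\end{proof}

\begin{lemma}\label{corner}
Let $x\in\Lambda_\R$ and $s\in\Lambda$, and suppose that $x\cdot e_j>0$. For all small $\epsilon>0$ there is a block with ends of types
\[
(x-\epsilon s,\,-s)\qquad\text{and}\qquad\bigl(x+\epsilon(s-ne_j),\,s-ne_j\bigr).
\]
\end{lemma}

\begin{proof}
Give $S$ the complex structure $I_{e_j}$. Let $Z$ be the blowup of $S\times\CP^1$ along $C_j\times\{\infty\}$, with exceptional divisor $E$. The rotation of $\CP^1$ lifts to $Z$. Its fixed set has three components:
\begin{itemize}
\item $D^-=S\times\{0\}$, with trivial normal bundle;
\item the proper transform $D^+$ of $S\times\{\infty\}$, with normal Euler class $-ne_j$;
\item the curve in which $E$ meets the proper transform of $C_j\times\CP^1$, with normal weights $(1,-1)$.
\end{itemize}
The product of a holomorphic $2$-form on $S$ with $dz/z$ is an invariant meromorphic volume form on $Z$. Its divisor is $-D^--D^+$.

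The class $2[D^-]-[E]$ is ample relative to $\pi:Z\to S$. It therefore contains an invariant closed $(1,1)$-form $\eta_0$ such that $\eta_0+c\,\pi^*\omega_{e_j}$ is K\"ahler for all large $c$. The class has degree $1$ on both components of a reducible fiber of $\pi$. So a moment map $\mu_0$ for $\eta_0$ can be normalized to take the values $-1$, $0$, $1$ on $D^-$, the fixed curve and $D^+$.

Twist by $s$, using $\eta=\epsilon\eta_0$ and $\mu=\epsilon\mu_0$. The $(1,1)$-part of \eqref{horizontal} is
\[
\tfrac14\bigl((x+\epsilon\mu_0s)\cdot e_j\bigr)\,\pi^*\omega_{e_j}+\epsilon\eta_0 ,
\]
which is positive for small $\epsilon$. Thus \eqref{twist} tames the almost complex structure that $Z_s$ inherits from $Z$. The invariant volume form shows that $c_1(Z_s)$ is dual to $D^-+D^+$. Finally, $[\eta_0]$ restricts to $0$ on $D^-$ and to $-ne_j$ on $D^+$. This gives the stated types.
\end{proof}

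In Lemmas \ref{cylinder} and \ref{corner}, the map $(\pi,\mu)$ identifies the orbit space with the product of $S$ and an interval. The circle acts freely away from the ends and, in Lemma \ref{corner}, the fixed curve. That curve lies over a copy of $C_j$ at an interior level.

\section{The Main Theorem}\label{sec:main}

In this section we construct $M_n$ and prove Theorem \ref{main}. Theorem \ref{complex} is assumed here and proved in the next section.

Put $H_1=e_1+e_2=-e_3$ and $H_2=e_2+e_3=-e_1$. These classes form a basis of $\Lambda$. Choose $\epsilon>0$ small and put $\delta=n\epsilon<\frac12$. Consider the following seven blocks.
\[
\begin{array}{l|l|l}
\text{block}&\text{left end}&\text{right end}\\ \hline
\text{Lemma \ref{cap}}&&(H_1,\,0)\\
\text{Lemma \ref{corner}},\ j=1,\ x=H_1&(H_1,\,0)&(e_2+(1-\delta)e_1,\,-ne_1)\\
\text{Lemma \ref{cylinder}}&(e_2+(1-\delta)e_1,\,ne_1)&(e_2+\delta e_1,\,-ne_1)\\
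\text{Lemma \ref{corner}},\ j=2,\ x=e_2&(e_2+\delta e_1,\,ne_1)&(e_2+\delta e_3,\,ne_3)\\
\text{Lemma \ref{cylinder}}&(e_2+\delta e_3,\,-ne_3)&(e_2+(1-\delta)e_3,\,ne_3)\\
\text{Lemma \ref{corner}},\ j=3,\ x=H_2&(e_2+(1-\delta)e_3,\,-ne_3)&(H_2,\,0)\\
\text{Lemma \ref{cap}}&(H_2,\,0)&
\end{array}
\]
In each of the five middle rows, $s$ is minus the Euler class of the left end. The hypotheses of the lemmas hold, because $H_1\cdot e_1=H_2\cdot e_3=2$, $e_2^2=4$, and the segments $e_2+te_1$ and $e_2+te_3$ avoid $0$.

Adjacent ends are symplectomorphic by maps isotopic to the identity of $S$, and their normal Euler classes are opposite. We define $(M_n,\omega)$ to be the symplectic sum \cite{Go} of the seven blocks. The form $\omega$ agrees with the given forms away from the gluing regions.

\begin{prop}\label{c1}
We have $c_1(M_n,\omega)=0$ in $H^2(M_n;\Z)$.
\end{prop}

\begin{proof}
For a block whose ends have union $D$, the bundle $\mathcal K\otimes\mathcal O(D)$ is trivial, where $\mathcal K$ is the canonical bundle. By adjunction it restricts on each end to the canonical bundle of $S$. The canonical bundle of a symplectic sum is glued from the bundles $\mathcal K\otimes\mathcal O(D)$ by these identifications; see \cite[Section 2]{IP}. Since $H^1(S;\Z)=0$, any two trivializations over $S$ are homotopic. So the trivializations patch.
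\end{proof}

As a smooth manifold, $M_n=U_1\cup N\cup U_2$. Here $U_1,U_2$ are as in Lemma \ref{cap}, the neck $N$ comes from the five middle blocks, and $U_i\cap N=S\times S^1$. The circle actions on the middle blocks match under the gluing. Thus $N$ has a circle action with orbit space $S\times[0,1]$. It is free away from three fixed curves with weights $(1,-1)$, which lie over $C_j\times\{t_j\}$ for some $0<t_1<t_2<t_3<1$.

\begin{lemma}\label{neck}
The neck $N$ is simply connected. For every field $k$,
\[
H^2(N;k)\cong H^2(S;k)\oplus k^3/k(1,1,1).
\]
The class $(y,m_1,m_2,m_3)$ restricts to $y$ on the left boundary and to $y-n\sum m_je_j$ on the right boundary.
\end{lemma}

\begin{proof}
The fixed curves have codimension $4$, so removing them changes neither $\pi_1$ nor $H^2$. Their complement is a principal circle bundle over
\[
P=(S\times[0,1])\setminus\bigcup_j C_j\times\{t_j\}.
\]
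The space $P$ is simply connected. The Gysin sequence of the three curves gives $H^2(P;k)\cong H^2(S;k)\oplus k^3$. Here $y\in H^2(S;k)$ is the restriction of a class to $S\times\{0\}$, and $m_j$ is its value on a small $2$-sphere linking the $j$th curve. A surface $\Sigma\subset S$ gives a cylinder $\Sigma\times[0,1]$ that meets this curve $\Sigma\cdot C_j$ times. Hence, with suitable orientations of the spheres, the restriction to $S\times\{1\}$ is $y-\sum m_j[C_j]$. The same description holds over $\Z$.

Over each linking sphere the circle bundle is the Hopf fibration. So the orbits are null-homotopic, and $\pi_1(N)=1$. It also follows that the Euler class of the bundle has $m_j=\pm1$. This class vanishes on both $S\times\{0\}$ and $S\times\{1\}$, so $y=0$ and $\sum m_je_j=0$. It is therefore $\pm(0,1,1,1)$. By the Gysin sequence of the circle bundle, $H^2(N;k)$ is the quotient of $H^2(P;k)$ by this class.
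\end{proof}

Let $S_i=S\times\{\mathrm{pt}\}\subset\partial U_i$, and let $F_i$ be its Poincar\'e dual in $M_n$. By Lemma \ref{cap}, a class $\alpha\in H^2(M_n;k)$ restricts on $S_i$ to a multiple $a_i(\alpha)H_i$ of $H_i$.

\begin{prop}\label{topology}
The manifold $M_n$ is simply connected and has torsion-free homology, with $b_2=4$ and $b_3=178+12n^2$. The space $H^2(M_n;\R)$ has a basis $h_1,h_2,F_1,F_2$ with $a_i(h_j)=\delta_{ij}$ and $a_i(F_j)=0$. Moreover, for all $\alpha,\beta\in H^2(M_n;\R)$,
\begin{equation}\label{products}
F_iF_j=0,\qquad \int_{M_n}F_i\,\alpha\beta=4a_i(\alpha)a_i(\beta).
\end{equation}
\end{prop}

\begin{proof}
The three pieces $U_1,N,U_2$ are simply connected, and hence so is $M_n$. The Mayer--Vietoris sequence gives
\[
0\to kF_1\oplus kF_2\to H^2(M_n;k)\to W\to0,
\]
where $W$ is the space of triples of classes on the three pieces that agree on the overlaps. By Lemmas \ref{cap} and \ref{neck}, $W$ consists of the $(a_1,a_2,m)\in k^2\oplus k^3/k(1,1,1)$ such that
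\[
a_1H_1-a_2H_2=n\sum m_je_j\quad\text{in }H^2(S;k).
\]
The lattice $\Lambda$ is primitive and has basis $H_1,H_2$. So each $m$ determines a unique pair $(a_1,a_2)$, and $\dim H^2(M_n;k)=4$ for every field $k$. Hence $H_2(M_n;\Z)\cong\Z^4$. By Poincar\'e duality and universal coefficients, all the homology is torsion-free. For $k=\R$ every pair $(a_1,a_2)$ occurs, which gives $h_1$ and $h_2$.

The surfaces $S_i$ are disjoint and have trivial normal bundles, and $H_i^2=4$. This proves \eqref{products}. Finally, $\chi(N)$ equals the Euler characteristic $-12n^2$ of the fixed set. Thus $\chi(M_n)=-168-12n^2$, which determines $b_3$.
\end{proof}

\begin{prop}\label{lefschetz}
The class $[\omega]$ has the hard Lefschetz property. A class in $H^2(M_n;\C)$ has square zero if and only if it lies in $\C F_1\oplus\C F_2$.
\end{prop}

\begin{proof}
The surface $S_i$ is homologous to a smooth member of the pencil in $U_i$ that avoids the gluing region. That member is symplectic, so $a_i([\omega])\neq0$. By \eqref{products}, the form $(\alpha,\beta)\mapsto\int[\omega]\alpha\beta$ has matrix
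\[
\begin{pmatrix}*&\Delta\\ \Delta&0\end{pmatrix},\qquad \Delta=\operatorname{diag}\bigl(4a_1([\omega]),\,4a_2([\omega])\bigr),
\]
in the basis $h_1,h_2,F_1,F_2$. It is nondegenerate, so $[\omega]:H^2\to H^4$ is an isomorphism. The other degrees are immediate, as $H^1=H^5=0$ and $[\omega]^3\ne0$.

If $\alpha^2=0$, then $4a_i(\alpha)^2=\int F_i\alpha^2=0$ for both $i$, so $\alpha\in\C F_1\oplus\C F_2$. The converse follows from $F_iF_j=0$.
\end{proof}

\begin{prop}\label{obstruction}
Let $M$ be a compact connected manifold with $b_1(M)=0$. Suppose that the set $\{\alpha\in H^2(M;\C)\mid\alpha^2=0\}$ is the complexification $V_\C$ of a real subspace $V$ of dimension at least $2$. Then $M\times Y$ is not homotopy equivalent to a compact K\"ahler manifold for any nonempty space $Y$.
\end{prop}

\begin{proof}
Suppose that $M\times Y$ is homotopy equivalent to a compact K\"ahler manifold $X$. Passing to a path component, we may assume that $X$ is connected. Let $d$ be its complex dimension and $\kappa$ a K\"ahler class. Since $H^2(X)\ne0$ contains two independent classes, $d\ge2$.

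The K\"unneth formula gives $H^2(X;\C)=H^2(M;\C)\oplus H^2(Y;\C)$. The mixed component of $(\alpha+\beta)^2$ is $2\alpha\otimes\beta$, so $(\alpha+\beta)^2=0$ forces $\alpha=0$ or $\beta=0$. Hence $V_\C\setminus\{0\}$ is a connected component of the set of nonzero classes of square zero in $H^2(X;\C)$.

The unit circle acts on $H^*(X;\C)$ by ring automorphisms, with $z$ acting on $H^{p,q}$ as $z^{p-q}$. Being connected, it preserves that component. So $V_\C$ is the sum of its intersections with the $H^{p,q}$.

By polarization, the product of any two elements of $V_\C$ is zero. A nonzero $\sigma\in V_\C\cap H^{2,0}$ would satisfy $\int\sigma\bar\sigma\kappa^{d-2}>0$, although $\bar\sigma\in V_\C$. Therefore $V\subset H^{1,1}(X;\R)$. Then $V$ is an isotropic subspace of dimension at least $2$ for the form $\int\alpha\beta\kappa^{d-2}$. This contradicts the Hodge index theorem, by which the form has signature $(1,h^{1,1}-1)$.
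\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{c1} and \ref{topology} give the symplectic form, the homology, and properties (3) and (4). Since $c_1=0$, the manifold $M_n$ is spin. It has $b_2=4$ and $b_3\ge190$, so Theorem \ref{complex} gives (1) and (2). Property (5) follows from the Betti numbers. Property (7) holds for every simply connected compact $6$-manifold \cite{Mi}. Properties (6) and (8) follow from Propositions \ref{lefschetz} and \ref{obstruction}.
\end{proof}

\section{Complex Structures}\label{sec:complex}

In this section we prove Theorem \ref{complex}. We first recall two known results.

Let $M$ be a simply connected compact oriented spin $6$-manifold with torsion-free homology. The cup product defines a symmetric trilinear form $\mu$ on $H^2(M;\Z)$, and the first Pontryagin class defines a linear form $p$. They satisfy
\begin{equation}\label{wall}
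4\mu(x,x,x)\equiv p(x)\pmod{24}\qquad\text{for all }x.
\end{equation}

\begin{theorem}[Wall {\cite[Theorem 5]{Wa}}]\label{wallthm}
The number $b_3(M)$ and the isomorphism class of the triple $(H^2(M;\Z),\mu,p)$ determine $M$ up to diffeomorphism.
\end{theorem}

A \emph{$(-1,-1)$-curve} in a complex threefold is a smooth rational curve with normal bundle $\mathcal O(-1)\oplus\mathcal O(-1)$.

\begin{theorem}[Friedman, Tian, Kawamata \cite{Fr1,Ti,Ka}]\label{smoothing}
Let $X$ be a simply connected smooth projective threefold with trivial canonical bundle. Let $\Gamma_1,\dots,\Gamma_m$ be disjoint $(-1,-1)$-curves with $\sum c_i[\Gamma_i]=0$ in $H_2(X;\Q)$, where every $c_i$ is nonzero. Then the nodal threefold obtained by contracting these curves deforms to compact complex manifolds $X_t$, for small $t\ne0$, with trivial canonical bundle.
\end{theorem}

Topologically, $X_t$ is obtained by replacing a neighborhood $S^2\times D^4$ of each $\Gamma_i$ with $D^3\times S^3$; see \cite[Section 8]{Fr2}. Hence
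\begin{equation}\label{surgery}
\pi_1(X_t)=1,\quad H_2(X_t;\Z)=H_2(X;\Z)/\langle[\Gamma_i]\rangle,\quad \chi(X_t)=\chi(X)-2m .
\end{equation}

The next lemma is also standard \cite{Fr2}. We regard a class $\ell\in H_2$ as a linear form on $H^2$, and write $\ell^3$ for the trilinear form $\ell\otimes\ell\otimes\ell$.

\begin{lemma}\label{flop}
Let $X$ be a compact complex threefold with trivial canonical bundle, and let $X^+$ be its flop along a $(-1,-1)$-curve $\Gamma$ of class $\ell$. Then $X^+$ has trivial canonical bundle and the same $\pi_1$, $H_2$ and $b_3$ as $X$. Its forms are $(\mu,p)-(\ell^3,4\ell)$.
\end{lemma}

\begin{proof}
The two threefolds are isomorphic away from $\Gamma$ and the flopped curve $\Gamma^+$. This identifies their holomorphic volume forms, fundamental groups and second homology groups. Their Euler characteristics agree, and hence so does $b_3$.

Let $\pi$ and $\pi_+$ be the maps to $X$ and $X^+$ from the common blowup, and let $E$ be its exceptional quadric. For corresponding classes $x$ and $x^+$ we have
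\[
\pi_+^*x^+=\pi^*x+\ell(x)E,\qquad x^+\cdot\Gamma^+=-\ell(x).
\]
Since $E^3=2$ and $\pi^*x\cdot E^2=-\ell(x)$, cubing gives $(x^+)^3=x^3-\ell(x)^3$. The second Chern class of the blowup equals both $\pi^*(c_2(X)+[\Gamma])$ and $\pi_+^*(c_2(X^+)+[\Gamma^+])$ \cite[Section 4.6]{GH}. Pairing with $\pi_+^*x^+$ gives $c_2(X^+)x^+=c_2(X)x+2\ell(x)$. Now use $p_1=-2c_2$.
\end{proof}

\begin{lemma}\label{generate}
Every pair $(\mu,p)$ on $\Z^r$ satisfying \eqref{wall} is a finite sum of pairs $(\ell^3,4\ell)$ with $\ell\in\operatorname{Hom}(\Z^r,\Z)$.
\end{lemma}

\begin{proof}
The pairs $(\ell^3,4\ell)$ satisfy \eqref{wall}, and replacing $\ell$ with $-\ell$ changes their sign. So we may add or subtract them freely. Let $\ell_1,\dots,\ell_r$ be the coordinate functions, and let $\mu_{ijk}$ and $p_i$ be the coefficients of $\mu$ and $p$.

Using $\ell=\ell_i+\ell_j+\ell_k$, we make $\mu_{ijk}$ vanish for distinct $i,j,k$. Applying \eqref{wall} to a sum of two basis vectors gives $\mu_{iij}\equiv\mu_{ijj}\pmod2$. The choices $\ell=\ell_i\pm\ell_j$ contribute $(\pm1,1)$ to $(\mu_{iij},\mu_{ijj})$, so we can make these coefficients vanish too. There remain the pairs $(\mu_{iii},p_i)$, with $4\mu_{iii}\equiv p_i\pmod{24}$. The choices $\ell=\ell_i$ and $\ell=2\ell_i$ contribute $(1,4)$ and $(8,8)$. These generate all such pairs, because $8(1,4)-(8,8)=(0,24)$.
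\end{proof}

To apply these lemmas we need a threefold with many disjoint $(-1,-1)$-curves. Let $f:R\to\CP^1$ be the rational elliptic surface defined by a general pencil of cubics. Let $o$ be the class of a section and $\phi$ the class of a fiber. Then $H_2(R;\Z)=\Z o\oplus\Z\phi\oplus E_8$, where $E_8$ is the negative definite root lattice orthogonal to $o$ and $\phi$. Put $q(u)=-u^2/2$. For each $u\in E_8$ there is a section $\sigma_u$ of class $o+u+q(u)\phi$ \cite{Sh}, and its normal bundle is $\mathcal O(-1)$.

Let $T\subset\CP^1$ consist of the critical values of $f$ and the points over which two distinct sections meet. This set is countable, so there is an automorphism $g$ of $\CP^1$ with $g(T)\cap T=\emptyset$. Let $X$ be the fiber product of $f$ and $g\circ f$. It is a smooth projective threefold with trivial canonical bundle \cite{Sc}. It contains the $(-1,-1)$-curves
\[
\Gamma(u,v)=\sigma_u\times_{\CP^1}\sigma_v\qquad(u,v\in E_8).
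\]
By the choice of $g$,
\begin{equation}\label{disjoint}
\Gamma(u,v)\cap\Gamma(u',v')=\emptyset\qquad\text{if }u\ne u'\text{ and }v\ne v'.
\end{equation}

\begin{lemma}\label{schoen}
The threefold $X$ is simply connected, and $\chi(X)=0$. There is an isomorphism
\[
H_2(X;\Z)\cong\Z\oplus(E_8\oplus\Z)\oplus(E_8\oplus\Z)
\]
that sends $[\Gamma(u,v)]$ to $\gamma(u,v)=(1,u,q(u),v,q(v))$.
\end{lemma}

\begin{proof}
The two projections map $H_2(X;\Z)$ into the group of pairs $(a,b)\in H_2(R;\Z)^2$ with $a\cdot\phi=b\cdot\phi$. This is the displayed group, of rank $19$, and $[\Gamma(u,v)]$ maps to $\gamma(u,v)$. For a root $\alpha$ we have
\[
\gamma(\alpha,0)-\gamma(0,0)=(0,\alpha,1,0,0).
\]
If $\alpha$ and $\beta$ are adjacent simple roots, then $\alpha+\beta$ is a root, and these three roots yield $(0,0,1,0,0)$. The same holds in the second variable, so the map is onto. It remains to show that $19$ elements generate $H_2(X;\Z)$.

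Divide $\CP^1$ into two discs, one containing the critical values of $f$ and the other those of $g\circ f$. Then $X=(R^\circ\times T^2)\cup_{T^5}(T^2\times R^\circ)$, where $R^\circ$ is the complement of a neighborhood of a smooth fiber in $R$. The space $R^\circ$ is simply connected, since $R$ is and a section bounds the meridian. This gives $\pi_1(X)=1$ and $\chi(X)=0$.

The image of $H_2(R^\circ)\to H_2(R)$ is $E_8\oplus\Z\phi$. Its kernel is generated by products of the meridian with loops in the fiber, and these bound in the other half of $X$. The factor $T^2$ of each half is a fiber of the copy of $R^\circ$ in the other half. So the two halves contribute $18$ generators. In the Mayer--Vietoris sequence, the kernel on $H_1(T^5)$ is generated by the meridian, which contributes one more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Let $M$ be as in the theorem, and write $r=b_2(M)=r_1+r_2$ with $0\le r_i\le6$. Let $K_i\subset E_8$ be spanned by $8-r_i$ simple roots, two of which are adjacent. Put
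\[
K=\Z\oplus(K_1\oplus\Z)\oplus(K_2\oplus\Z),\qquad G=H_2(X;\Z)/K .
\]
Then $G=E_8/K_1\oplus E_8/K_2\cong\Z^r$. The group $K$ has rank $\rho=19-r$. As in the proof of Lemma \ref{schoen}, it is generated by $\rho$ classes $\gamma(u,v)$ with $(u,v)\in K_1\times K_2$. Namely, take $(0,0)$, the chosen simple roots in each variable, and one sum of two adjacent roots in each variable.

For each of these generators, choose $(u',v')\in K_1\times K_2$ and put $\gamma_j=\gamma(u+ju',v+jv')$. This is a polynomial in $j$ of degree at most $2$, so
\begin{equation}\label{differences}
\gamma_0=3\gamma_1-3\gamma_2+\gamma_3,\qquad \gamma_1-3\gamma_2+3\gamma_3-\gamma_4=0 .
\end{equation}
Take the four curves corresponding to $j=1,2,3,4$. Choosing the successive $u'$ and $v'$ outside finite sets, we obtain $4\rho$ curves whose first indices are all distinct and whose second indices are all distinct. They are disjoint by \eqref{disjoint}, and their classes generate $K$ by \eqref{differences}.

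Put $m=b_3(M)/2-r-1$. This is an integer, and $b_3(M)\ge154$ gives $m\ge76-r\ge4\rho$. Add further curves $\Gamma(u,v)$, with unused indices $u\in K_1$ and $v\in K_2$, until there are $m$ in all. Each of the $m$ classes occurs with nonzero coefficient in some relation among them. For the first $4\rho$ this follows from \eqref{differences}, and the others lie in the span of the first $4\rho$. A general combination of these relations has all coefficients nonzero.

Theorem \ref{smoothing} and \eqref{surgery} now give simply connected Calabi-Yau threefolds $X_t$ with $H_2(X_t;\Z)=G$ and $b_3(X_t)=2+2r+2m=b_3(M)$. They have torsion-free homology, and their forms $(\mu_0,p_0)$ do not depend on $t$. Orient $M$ and identify $H_2(M;\Z)$ with $G$. By Lemma \ref{generate},
\[
(\mu_0,p_0)-(\mu_M,p_M)=\sum_{i=1}^{N}(\ell_i^3,4\ell_i)
\]
for some $\ell_1,\dots,\ell_N\in G$.

The image of $\gamma(u,v)$ in $G$ is $(u\bmod K_1,\ v\bmod K_2)$, and both $K_i$ are infinite. So we can represent $\ell_1,\dots,\ell_N$ by curves $\Gamma(u,v)$ with new and distinct indices. These curves are disjoint from each other and from the contracted curves. Their normal bundles have vanishing $H^1$. By Kodaira's stability theorem \cite{Ko}, they deform to disjoint $(-1,-1)$-curves in $X_t$ for small $t$, in the same classes.

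Flop all of them. By Lemma \ref{flop}, the result has trivial canonical bundle and the same invariants as $M$. By Theorem \ref{wallthm}, it is diffeomorphic to $M$.
\end{proof}

\section{Real Homotopy Types}\label{sec:real}

In this section we prove Theorem \ref{realtype}. Like the examples of \cite{QW}, the manifold $M'(A)$ is a bundle of Kummer surfaces over a $2$-torus. In those examples the monodromy preserves a holomorphic $2$-form on the fiber, and so fixes a positive $2$-plane in cohomology. We let the complex structure of the fiber vary, so that only one positive direction is fixed. The torus bundle below is an explicit solvmanifold of the type $\mathfrak e(2)\oplus\mathfrak e(1,1)$, for which Fino, Otal and Ugarte \cite{FOU} found complex structures with trivial canonical bundle.

Let $\lambda>1$ and $\lambda^{-1}$ be the eigenvalues of $A$, and put $\tau=\log\lambda$. Choose linear coordinates on $\R^2$ in which $A(x,y)=(\lambda^{-1}x,\lambda y)$. Let $T$ be the product of the torus on which $A$ acts and $\C/\Z[i]$, with coordinates $(x,y,w)$. Let $W$ be the quotient of $\C\times T$ by the two maps
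\begin{align*}
g_1(z,x,y,w)&=(z+1,\lambda^{-1}x,\lambda y,w),\\
g_2(z,x,y,w)&=(z+2\pi i/\tau,x,y,w).
\end{align*}
It is a $T$-bundle over the elliptic curve $E=\C/(\Z+\frac{2\pi i}{\tau}\Z)$. The involution $\iota=-1$ of $T$ acts on $W$. Its fixed set consists of $16$ disjoint sections, because $A\equiv I\pmod 2$.

\begin{prop}\label{solv}
The manifold $W$ has a complex structure and a holomorphic volume form that are preserved by $\iota$.
\end{prop}

\begin{proof}
On $\C\times\R^4$, put
\[
w_1=w+e^{\tau z}x,\qquad w_2=\bar w+ie^{-\tau z}y .
\]
If $w_1=w_2=0$, then $iy=e^{\tau(z+\bar z)}x$, so $x=y=w=0$. Hence $(z,w_1,w_2)$ is a diffeomorphism onto $\C^3$. The functions $w_1,w_2$ are invariant under $g_1$ and $g_2$, and they change sign under $\iota$. The lattice translations of $T$ add holomorphic functions of $z$ to them. All these maps are holomorphic and preserve $dz\wedge dw_1\wedge dw_2$.
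\end{proof}

Define $M'(A)$ by blowing up the $16$ sections in $W$ and dividing by $\iota$. Locally this is the product of a disc with the minimal resolution of $\C^2/\pm1$. So the volume form extends, and $M'(A)$ is a complex Calabi-Yau threefold. It fibers over $E$, with fiber a Kummer surface $K$.

We have $H^2(K;\Q)=H^2(T;\Q)\oplus\Q^{16}$, where the second summand is spanned by the exceptional curves $E_1,\dots,E_{16}$. The monodromy of $g_2$ on $H^2(K;\Q)$ is trivial. The monodromy of $g_1$ fixes each $E_j$. On $H^2(T)$ it is diagonalizable, with eigenvalues $1,\lambda,\lambda^{-1}$, each of multiplicity two. Its invariants there are spanned by the area classes of the two factors of $T$. Thus the invariant subspace $V\subset H^2(K;\Q)$ is the sum of a hyperbolic plane and $\langle-2\rangle^{16}$. Since $\langle-2\rangle^2\cong\langle-1\rangle^2$ over $\Q$,
\begin{equation}\label{V}
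V\cong\langle1\rangle\oplus\langle-1\rangle^{17}.
\end{equation}

\begin{prop}\label{sympl}
The manifold $M'(A)$ is diffeomorphic to $S^1\times N(A)$, where $N(A)$ is a $K$-bundle over a circle with the monodromy of $g_1$. It has a symplectic form with $c_1=0$.
\end{prop}

\begin{proof}
The Kummer construction can be performed fiberwise for any smooth family of linear complex structures on the fibers of $W\to E$. By Ehresmann's theorem, homotopic families give diffeomorphic bundles.

Put $x'=e^{\tau\operatorname{Re}z}x$ and $y'=e^{-\tau\operatorname{Re}z}y$. The differentials of $x'$, $y'$, $\operatorname{Re}w$ and $\operatorname{Im}w$ along the fibers form a global coframe. In this coframe, the complex structures of Proposition \ref{solv} depend only on $\tau\operatorname{Im}z\in\R/2\pi\Z$. The space of complex structures on $\R^4$ with a given orientation is homotopy equivalent to $S^2$, so it is simply connected. Our family is therefore homotopic to the family $J_0$ with complex coordinates $x'+iy'$ and $\zeta$, where $\zeta$ is $w$ or $\bar w$ according to the orientation. Since $J_0$ does not depend on $\operatorname{Im}z$, the first assertion follows.

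The form $dx\wedge dy+\frac i2d\zeta\wedge d\bar\zeta$ is K\"ahler for $J_0$ on every torus fiber. Subtracting a small positive multiple of $\sum E_j$ from its class gives an invariant class that is K\"ahler on every Kummer fiber. By the Wang sequence, it is the restriction of the class of a closed form $\beta$ on $M'(A)$.

We now follow Thurston \cite{Th}. Cover $E$ by small discs, and over each one choose a $1$-form $\alpha_i$ such that $\beta+d\alpha_i$ tames $J_0$ on the fibers. Let $\rho_i$ be a subordinate partition of unity on $E$. Then $\beta+d(\sum\rho_i\alpha_i)$ tames $J_0$ on all fibers. Adding a large multiple of an area form of $E$ gives a symplectic form $\omega$.

The tangent bundle is the sum of the vertical bundle and its $\omega$-orthogonal complement. The latter is the pullback of $TE$, so it is trivial. The vertical canonical bundle is trivialized by $d(x'+iy')\wedge d\zeta$. Hence $c_1=0$.
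\end{proof}

\begin{proof}[Proof of Theorem \ref{realtype}]
Properties (1)--(3) have been established. Since $K$ is simply connected, $\pi_1(M'(A))=\Z\oplus\Z$.

Let $s\in H^1(N(A);\Q)$ be the class pulled back from the circle. The fiber $K$ has no odd cohomology, and the monodromy is diagonalizable. So the Wang sequence has two consequences. Restriction identifies the ring $H^{\mathrm{even}}(N(A);\Q)$ with $\Q\oplus V\oplus\Q$, and multiplication by $s$ maps it isomorphically onto $H^{\mathrm{odd}}(N(A);\Q)$. Let $P$ be the blowup of $\CP^2$ at $17$ points. By \eqref{V}, there is a ring isomorphism
\[
H^*(M'(A);\Q)\cong H^*(E;\Q)\otimes H^*(P;\Q).
\]
This gives (5). Write $[\omega]=\omega_E+\omega_P$ accordingly. Since $[\omega]^3\ne0$, we have $\omega_E\neq0$ and $\omega_P^2\ne0$. The hard Lefschetz property then holds in each factor, and hence in the tensor product. This gives (6).

For formality we argue as in \cite[Section 4]{QW}. Closed representatives of $s$ and of a basis of $V$ define a map from the free graded algebra on these generators to the de Rham algebra of $N(A)$. This map is an isomorphism on cohomology in degrees at most $3$. So the generators of the minimal model of $N(A)$ in degrees at most $2$ are all closed. A compact orientable $5$-manifold with this property is formal \cite[Theorem 3.1]{FM}, which gives (7). Formality over $\R$ implies formality over $\Q$ \cite[Theorem 12.1]{Su}. The formal spaces $M'(A)$ and $E\times P$ have isomorphic rational cohomology rings, so their rational minimal models are isomorphic.

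For (8) we use \cite[Theorem 1.3]{QW}. It concerns a bundle over $S^1$ whose fiber is path-connected and has finite-dimensional cohomology. If the total space is homotopy equivalent to a compact K\"ahler manifold, then all eigenvalues of the monodromy are roots of unity. Suppose that $M'(A)\times Y$ has K\"ahler homotopy type. We may assume that $Y$ is path-connected, and its cohomology is finite-dimensional by the K\"unneth formula. The product fibers over $S^1$ with fiber $S^1\times K\times Y$, and the monodromy has the eigenvalue $\lambda>1$ in degree $2$. This is a contradiction.

Finally, $\pi_2(M'(A))=H_2(K;\Z)$. The absolute values of the eigenvalues of the elements of $\pi_1$ on this group are exactly the integer powers of $\lambda$. So the homotopy type determines $\lambda$, and hence $\operatorname{tr}A$.
\end{proof}

The proof of (8) for $M_n$ uses only the real cohomology ring, while the proof for $M'(A)$ uses the fundamental group. Neither method can settle the following case.

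\begin{question}
Is there a simply connected compact $6$-manifold that has properties (1)--(8) of Theorem \ref{main} and the real homotopy type of a compact K\"ahler manifold?
\end{question}

\end{document}
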